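\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ab}{\mathbf{Ab}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof that Four Deviations Suffice\\ for Rank 1 Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
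\maketitle

\begin{abstract}
We give a short, self-contained proof of the matrix discrepancy theorem of Kyng,
Luh and Song. Given vectors $u_1,\dots,u_n\in\C^m$ and independent, finitely
supported scalar random variables $\xi_1,\dots,\xi_n$, we show that some outcomes
$\eps_1,\dots,\eps_n$ satisfy
\[
\Big\|\sum_{k=1}^n(\eps_k-\E[\xi_k])\,u_ku_k^*\Big\|\le 2\sqrt2\,\sigma,
\qquad\text{where}\quad
\sigma^2=\Big\|\sum_{k=1}^n\Var[\xi_k]\,(u_ku_k^*)^2\Big\|.
\]
The proof uses no interlacing families, no determinantal representations and no
convexity of barrier functions. All three are replaced by one monotonicity lemma,
which is proved in a few lines.
\end{abstract}

\section{Introduction}

A recurring theme of discrepancy theory is that the best outcome of a random
experiment can beat the typical outcome by a logarithmic factor. The model result is
Spencer's theorem \cite{Spe85}: a system of $n$ sets on $n$ points has a two-coloring
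of discrepancy $6\sqrt n$, whereas a random coloring only guarantees
$O(\sqrt{n\log n})$.

The same logarithm appears for matrices. If $A_1,\dots,A_n$ are Hermitian
$m\times m$ matrices, then uniformly random signs give
$\|\sum_k\pm A_k\|=O(\sqrt{\log m})\,\|\sum_kA_k^2\|^{1/2}$ with high probability
\cite{Tro12}. In solving the Kadison--Singer problem, Marcus, Spielman and
Srivastava \cite{MSS15} showed that a good choice of signs avoids the logarithm when
the $A_k$ are positive semidefinite of rank 1, have equal norms and sum to the
identity. More generally, they bounded the discrepancy of such a decomposition of the
identity by $O(\max_k\|A_k\|^{1/2})$. Kyng, Luh and Song
\cite[Theorem 1.4]{KLS20} then obtained a bound in terms of the matrix variance, for
arbitrary vectors and arbitrarily biased random variables. We reprove their theorem,
with $2\sqrt2$ in place of their constant $4$.

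\begin{theorem}[Main Theorem]\label{thm:main}
Let $u_1,\dots,u_n\in\C^m$, and let $\xi_1,\dots,\xi_n$ be independent real or
complex random variables, each taking finitely many values. Put
$\Var[\xi_k]=\E|\xi_k-\E[\xi_k]|^2$ and
\[
\sigma^2=\Big\|\sum_{k=1}^n\Var[\xi_k]\,(u_ku_k^*)^2\Big\|.
\]
Then one can pick $\eps_k$ in the support of $\xi_k$, for $k=1,\dots,n$, so that
\[
\Big\|\sum_{k=1}^n\E[\xi_k]\,u_ku_k^*-\sum_{k=1}^n\eps_k\,u_ku_k^*\Big\|
\le 2\sqrt2\,\sigma .
\]
\end{theorem}

\paragraph{Approximate Lyapunov Theorems.}
As in \cite{KLS20}, the case of Bernoulli variables sharpens a theorem of Akemann and
Weaver \cite{AW14}. For $t_k=1/2$ it is Weaver's form of the Kadison--Singer theorem.

\begin{corollary}
Suppose that $\sum_ku_ku_k^*\preceq I$ and that $\|u_k\|^2\le\epsilon$ for all $k$.
For all $t_1,\dots,t_n\in[0,1]$, some $J\subseteq\{1,\dots,n\}$ satisfies
$\|\sum_{k\in J}u_ku_k^*-\sum_kt_ku_ku_k^*\|\le\sqrt{2\epsilon}$.
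\end{corollary}

Indeed, if $\xi_k\in\{0,1\}$ has mean $t_k$, then its variance is at most $1/4$, and
so $\sigma^2\le\epsilon/4$.

\paragraph{Earlier Proofs.}
The proof in \cite{KLS20} has three layers: the theory of interlacing families, the
closure properties of real stable polynomials, and a barrier estimate. The last rests
on convexity of the barrier function and on an inequality of Anari and Oveis Gharan
\cite{AO14} for third derivatives. Bownik \cite{Bow23} extended this argument to
higher rank.

The closest work to ours is that of Xie, Xu and Zhu \cite{XXZ20}, who obtained the
constant $3$. Following Bownik, Casazza, Marcus and Speegle \cite{BCMS19}, they use
the fact that the relevant polynomial is quadratic in each variable. They keep the
first two layers, and derive their barrier estimate from the Helton--Vinnikov theorem
and an inequality for mixed discriminants. The shift in our
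Proposition~\ref{prop:shift} agrees to leading order with the one that their estimate
permits, and $2\sqrt2$ already appears in \cite{MSS15,BCMS19} for uniform signs and
isotropic vectors. Our contribution is therefore the argument, not the constant.

Several recent papers reach Kadison--Singer without stable polynomials. Ezeunala and
Jiang \cite{EJ26} find signs with constant $13$ in polynomial time, through a
second-order analysis of a semidefinite program; see \cite{Kat26,SY26,JSS26} for
other algorithms. Akbas and Sra \cite{AS26} obtain unspecified constants from
estimates that were developed for the Matrix Spencer and Koml\'os problems. Our proof
is not algorithmic.

\subsection{Our techniques}

From \cite{MSS15,KLS20} we keep the overall plan, and the expected characteristic
polynomial is the one in \cite{KLS20}. We average a determinant over the random
variables one at a time, paying for each by a small shift, as in the barrier method
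\cite{BSS12,MSS15}. We then undo the averages in reverse order by choosing outcomes.

We treat the expected determinant as a function $p$ of a matrix, and we use one
property of it: the ratio $p(X-vv^*)/p(X)$ is nondecreasing in $X$. For $p=\det$ the
ratio is $1-v^*X^{-1}v$. This property is not new. It is the monotonicity of the
barrier function in \cite{MSS15}, or the Rayleigh property of stable polynomials
\cite{Bra07}. The lemmas of Sections~\ref{sec:prelim} and~\ref{sec:expected} are
likewise special cases of known facts about stable and hyperbolic polynomials
\cite{Gar59,BB10}, and working directly with a cone of matrices is in the spirit of
Br\"and\'en \cite{Bra18}. We prove these lemmas from scratch.

What appears to be new is that monotonicity does all of the remaining work.
\begin{itemize}
\item It replaces interlacing. An outcome adds one rank 1 matrix and subtracts
another, and monotonicity shows that any outcome at which $p$ is positive will do
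(Proposition~\ref{prop:choose}).
\item It replaces the barrier estimate. The restriction of $p$ to the direction of
the shift is a quadratic. Comparing two of its values gives the one inequality that
we need between its coefficients (Proposition~\ref{prop:shift}).
\end{itemize}
No cited result is used in the proof.

\section{Preliminaries}\label{sec:prelim}

Matrices are complex and $d\times d$ unless stated otherwise. The letters $X$ and $Y$
denote Hermitian matrices, $Z$ denotes an arbitrary one, and $\Im Z=(Z-Z^*)/2i$.

\subsection{Linear Algebra}

An \emph{expected determinant} is a function $p(Z)=\E\det(Z+S)$, where $S$ is a
random Hermitian matrix with finite support. Such a $p$ is real on Hermitian
matrices, and $p(Z+xI)$ is a monic polynomial of degree $d$ in $x$.

\begin{fact}\label{fact:two}
Fix an expected determinant $p$, a matrix $Z$, and $U\in\C^{d\times2}$. There are a
linear form $\ell$ and a number $c$ such that
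\[
p(Z+UTU^*)=p(Z)+\ell(T)+c\det T\qquad\text{for all }T\in\C^{2\times2}.
\]
In particular, $p(Z+svv^*)$ is an affine function of $s$ for every $v\in\C^d$.
\end{fact}

\begin{proof}
If $Z$ is invertible and $G=U^*Z^{-1}U$, then
\[
\det(Z+UTU^*)=\det Z\,\det(I_2+TG)=\det Z\,\big(1+\Tr(TG)+\det T\det G\big).
\]
The stated form is preserved by limits and by averages. For the last claim take
$T=\diag(s,0)$.
\end{proof}

\subsection{Stability}

\begin{definition}
An expected determinant $p$ is \emph{stable} if $p(Z)\ne0$ whenever $\Im Z\succ0$.
We say that $X$ is \emph{above the roots} of $p$, and write $X\in\Ab_p$, if
$p(X+xI)>0$ for all $x\ge0$.
\end{definition}

The determinant itself is stable, because $Zw=0$ implies
$w^*(\Im Z)w=\Im(w^*Zw)=0$. The set $\Ab_{\det}$ consists of the positive definite
matrices.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $p$ be stable, $v\in\C^d$ and $W\succeq0$. If $p$ has no zero on the segment
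from $X$ to $X+W$, then
\[
\frac{p(X-vv^*)}{p(X)}\le\frac{p(X+W-vv^*)}{p(X+W)} .
\]
\end{lemma}

\begin{proof}
Put $r(Z)=p(Z-vv^*)/p(Z)$. If $\Im Z\succ0$, then $\Im r(Z)\ge0$. Otherwise
$s=1/(1-r(Z))$ has $\Im s<0$, so $\Im(Z-svv^*)\succ0$, and yet
$p(Z-svv^*)=p(Z)(1-s+s\,r(Z))=0$ by Fact~\ref{fact:two}.

Now let $Y$ lie on the segment. The rational function $r$ is real on Hermitian
matrices, so for $H\succ0$ and small $\eta>0$,
\[
0\le\Im r(Y+i\eta H)=\eta\,\partial_Hr(Y)+O(\eta^2),
\]
where $\partial_H$ is the directional derivative. Thus $\partial_Hr(Y)\ge0$. Letting
$H\to W$ gives $\partial_Wr(Y)\ge0$, which we integrate along the segment.
\end{proof}

\begin{lemma}\label{lem:order}
Let $p$ be stable and $X\in\Ab_p$.
\begin{enumerate}
\item[(a)] If $W\succeq0$, then $X+W\in\Ab_p$ and $p(X+W)\ge p(X)$.
\item[(b)] If $p(X-vv^*)>0$, then $X-vv^*\in\Ab_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
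With $r$ as above, $r(X+xI)$ is nondecreasing in $x\ge0$. It tends to $1$, being a
ratio of monic polynomials of the same degree. Hence $r(X)\le r(X+xI)\le1$. The
first inequality gives (b). The second says that $p(Y-vv^*)\le p(Y)$ for $Y=X+xI$.
As $p(Y+svv^*)$ is affine in $s$, we get $p(Y+vv^*)\ge p(Y)>0$. This proves (a) for
$W=vv^*$, and every $W\succeq0$ is a sum of such matrices.
\end{proof}

\section{Expected Characteristic Polynomial}\label{sec:expected}

The next three statements concern a single averaging step. Fix a stable expected
determinant $p$, vectors $y,z\in\C^d$ of equal length, and a finitely supported
complex random variable $\xi$ with $\E[\xi]=0$ and $\E|\xi|^2=\tau^2$. Define
\begin{equation}\label{eq:step}
B=yy^*+zz^*,\qquad D(\eps)=\eps\,yz^*+\bar\eps\,zy^*,\qquad
q(Z)=\E\,p(Z+D(\xi)).
\end{equation}
Then $q$ is again an expected determinant. Let $U$ have columns $y$ and $z$.
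Fact~\ref{fact:two}, applied with $T=sI_2$ and with
$T=\left(\begin{smallmatrix}s&\xi\\ \bar\xi&s\end{smallmatrix}\right)$, gives numbers
$b=b(Z)$ and $c=c(Z)$ such that, for all $s\in\C$,
\begin{equation}\label{eq:quad}
p(Z+sB)=p(Z)+bs+cs^2,\qquad q(Z+sB)=p(Z)+bs+c\,(s^2-\tau^2).
\end{equation}
Both numbers are real when $Z$ is Hermitian.

\begin{lemma}\label{lem:stable}
The function $q$ is stable, and $c(X)\ge0$ for every $X\in\Ab_p\cup\Ab_q$.
\end{lemma}

\begin{proof}
Suppose that $\Im Z\succ0$ and $q(Z)=0$. Then $\tau^2c=p(Z)\ne0$, so the quadratic
$p(Z+sB)$ has two roots with product $\tau^2>0$. One of them has $\Im s\ge0$. For
that root $\Im(Z+sB)\succ0$, which contradicts the stability of $p$.

If $X\in\Ab_p\cup\Ab_q$, then by Lemma~\ref{lem:order}(a) one of the two quadratics
in \eqref{eq:quad}, taken at $Z=X$, is positive for all $s\ge0$. Hence $c(X)\ge0$.
\end{proof}

\section{Choosing the Outcomes}

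We first pass from $q$ back to $p$.

\begin{proposition}\label{prop:choose}
If $X\in\Ab_q$, then $X+D(\eps)\in\Ab_p$ for some $\eps$ in the support of $\xi$.
\end{proposition}

\begin{proof}
For $x\ge0$ the matrix $Y=X+xI$ lies in $\Ab_q$, so $p(Y)=q(Y)+\tau^2c(Y)>0$ by
Lemma~\ref{lem:stable}. Thus $X\in\Ab_p$. Since $\E\,p(X+D(\xi))=q(X)>0$, some
outcome $\eps$ has $p(X+D(\eps))>0$. Write
\[
D(\eps)=ww^*-vv^*,\qquad w=(\eps y+z)/\sqrt2,\quad v=(\eps y-z)/\sqrt2 .
\]
Then $X+ww^*\in\Ab_p$ by Lemma~\ref{lem:order}(a), and $X+ww^*-vv^*\in\Ab_p$ by
Lemma~\ref{lem:order}(b).
\end{proof}

\section{Largest Root of the Expected Characteristic Polynomial}

To pass from $p$ to $q$, we keep enough room for one subtraction of rank 1.

\begin{definition}
We say that $X$ is \emph{well above the roots} of $p$ if $X-vv^*\in\Ab_p$ for every
$v\in\C^d$ with $\|v\|\le1$.
\end{definition}

\begin{proposition}\label{prop:shift}
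Let $\delta=2\tau^2\|y\|^2$. If $X$ is well above the roots of $p$, then
$X+\delta B$ is well above the roots of $q$.
\end{proposition}

\begin{proof}
If $y=z=0$ there is nothing to prove. Otherwise put $\rho=1/(2\|y\|^2)$, so that
$\delta\rho=\tau^2$ and the vectors $\sqrt{2\rho}\,y$ and $\sqrt{2\rho}\,z$ have
length $1$. Fact~\ref{fact:two} for diagonal $T$ gives
\[
p(X-\rho B)=\tfrac12\,p(X-2\rho\,yy^*)+\tfrac12\,p(X-2\rho\,zz^*)+\rho^2c(X),
\]
which is positive by the hypothesis and Lemma~\ref{lem:stable}. Since
$X-\rho\,yy^*\in\Ab_p$, Lemma~\ref{lem:order}(b) shows that $X-\rho B\in\Ab_p$. By
Lemma~\ref{lem:order}(a), $p$ is therefore positive on the segment from $X-\rho B$
to $X$, and $p(X-\rho B)\le p(X)$.

Now let $\|v\|\le1$ and $Y=X-vv^*$, so that $Y\in\Ab_p$. Lemma~\ref{lem:mono} on
this segment gives
\[
p(Y-\rho B)\le\frac{p(X-\rho B)}{p(X)}\,p(Y)\le p(Y).
\]
In terms of the coefficients $b=b(Y)$ and $c=c(Y)$ in \eqref{eq:quad}, this says
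that $b\ge\rho c$. Also $c\ge0$ by Lemma~\ref{lem:stable}. Therefore
\[
q(Y+\delta B)=p(Y)+\delta\,(b-\rho c)+\delta^2c>0 .
\]
For every $x\ge0$ the same argument applies to $X+xI$, which is also well above the
roots of $p$. Hence $X+\delta B-vv^*\in\Ab_q$.
\end{proof}

It remains to apply each of the two propositions $n$ times.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtracting means, we may assume that $\E[\xi_k]=0$. If $\sigma=0$, then every
$\xi_ku_ku_k^*$ vanishes and we are done. Otherwise rescale the vectors so that
$\sigma^2=1/2$. The required bound is then $2\sqrt2\,\sigma=2$.

Take $d=2m$, $y_k=(u_k,0)$ and $z_k=(0,u_k)$. Define $B_k$ and $D_k$ from $y_k,z_k$
as in \eqref{eq:step}, and let $\delta_k=2\Var[\xi_k]\,\|u_k\|^2$. Since
$\|u_k\|^2u_ku_k^*=(u_ku_k^*)^2$,
\[
\Delta:=\sum_{k=1}^n\delta_kB_k
=2\sum_{k=1}^n\Var[\xi_k]
\begin{pmatrix}(u_ku_k^*)^2&0\\0&(u_ku_k^*)^2\end{pmatrix}
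\preceq2\sigma^2I=I .
\]
Let $p_0=\det$ and $p_k(Z)=\E\,p_{k-1}(Z+D_k(\xi_k))$. All of these are stable by
Lemma~\ref{lem:stable}.

Fix $t>1$. Then $tI$ is well above the roots of $p_0$, and
Proposition~\ref{prop:shift} for $k=1,\dots,n$ gives $tI+\Delta\in\Ab_{p_n}$.
Proposition~\ref{prop:choose} for $k=n,\dots,1$ then gives outcomes $\eps_k$ with
$tI+\Delta+\sum_kD_k(\eps_k)\in\Ab_{\det}$. With $A=\sum_k\eps_ku_ku_k^*$, this means
that
\[
0\prec tI+\Delta+\begin{pmatrix}0&A\\A^*&0\end{pmatrix}
\preceq(t+1)I+\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
\]
The block matrix has least eigenvalue $-\|A\|$, so $\|A\|<t+1$. As $t>1$ was
arbitrary and there are finitely many outcomes, one of them has $\|A\|\le2$.
\end{proof}

\begin{remark}
The proof applies to arbitrary rectangular matrices $A_k$ of rank 1. Write
$A_k=u_kw_k^*$ with $\|u_k\|=\|w_k\|$, and take $z_k=(0,w_k)$. The same steps give
outcomes with $\|\sum_k(\eps_k-\E[\xi_k])A_k\|\le2\sqrt2\,\sigma$, where
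\[
\sigma^2=\max\Big\{\Big\|\sum_k\Var[\xi_k]A_kA_k^*\Big\|,\
\Big\|\sum_k\Var[\xi_k]A_k^*A_k\Big\|\Big\}.
\]
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AS26} E.~Akbas and S.~Sra.
Boolean small-ball inequalities for discrepancy theory. arXiv:2609.20785, 2026.

\bibitem{AW14} C.~Akemann and N.~Weaver.
A Lyapunov-type theorem from Kadison--Singer.
\emph{Bull. Lond. Math. Soc.} 46, 2014.

\bibitem{AO14} N.~Anari and S.~Oveis Gharan.
The Kadison--Singer problem for strongly Rayleigh measures and applications to
asymmetric TSP. arXiv:1412.1143, 2014.

\bibitem{BSS12} J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.

\bibitem{BB10} J.~Borcea and P.~Br\"and\'en.
Multivariate P\'olya--Schur classification problems in the Weyl algebra.
\emph{Proc. Lond. Math. Soc.} 101, 2010.

\bibitem{Bow23} M.~Bownik.
On Akemann--Weaver conjecture. arXiv:2303.12954, 2023.

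\bibitem{BCMS19} M.~Bownik, P.~Casazza, A.~W. Marcus, and D.~Speegle.
Improved bounds in Weaver and Feichtinger conjectures.
\emph{J. Reine Angew. Math.} 749, 2019.

\bibitem{Bra07} P.~Br\"and\'en.
Polynomials with the half-plane property and matroid theory.
\emph{Adv. Math.} 216, 2007.

\bibitem{Bra18} P.~Br\"and\'en.
Hyperbolic polynomials and the Kadison--Singer problem. arXiv:1809.03255, 2018.

\bibitem{EJ26} E.~Ezeunala and H.~Jiang.
Kadison--Singer in deterministic polynomial time. arXiv:2609.17266, 2026.

\bibitem{Gar59} L.~G{\aa}rding.
An inequality for hyperbolic polynomials. \emph{J. Math. Mech.} 8, 1959.

\bibitem{JSS26} A.~Jadbabaie, A.~Saberi, and S.~Sra.
Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time.
arXiv:2609.23855, 2026.

\bibitem{Kat26} T.~Kathuria.
A walk from free probability to matrix discrepancy II: Weaver's problem and the
Kadison--Singer conjecture. arXiv:2609.18913, 2026.

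\bibitem{KLS20} R.~Kyng, K.~Luh, and Z.~Song.
Four deviations suffice for rank 1 matrices.
\emph{Adv. Math.} 375, 2020. arXiv:1901.06731.

\bibitem{MSS15} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer
problem. \emph{Ann. of Math.} 182, 2015.

\bibitem{SY26} Z.~Song and S.~Yue.
Polynomial time algorithms for the Kadison--Singer problem. Preprint, 2026.

\bibitem{Spe85} J.~Spencer.
Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289, 1985.

\bibitem{Tro12} J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.} 12, 2012.

\bibitem{XXZ20} J.~Xie, Z.~Xu, and Z.~Zhu.
Upper and lower bounds for matrix discrepancy. arXiv:2006.12083, 2020.

\end{thebibliography}

\end{document}
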